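\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ru}{\underline{\mathcal{R}}}
\newcommand{\Bu}{\underline{B}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
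\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\allowdisplaybreaks

\begin{document}

\title[Equivariant quasi modules and reflection algebras]{Equivariant quasi modules and the center of reflection algebras in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_c(\gl_N)$ be the reflection subalgebra of the double Yangian at the level $c$. We prove that its restricted modules are precisely the equivariant quasi modules for the Etingof--Kazhdan quantum affine vertex algebra $\Vc_{2c}(\gl_N)$. Equivariance is a condition on the Birkhoff factors of the quantum current, and we show that it cannot be expressed by a symmetry of the vertex algebra. We also determine, at every level, the whole center of the completed algebra $\widetilde{\A}_c(\gl_N)$ and all invariants of its vacuum module.
\end{abstract}

\maketitle

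\section*{Introduction}

Reflection algebras go back to Sklyanin's work \cite{S} on quantum integrable systems with a boundary. Their generators form a matrix $B(u)$ subject to
$$R(u-v)B_1(u)R(u+v)B_2(v)=B_2(v)R(u+v)B_1(u)R(u-v).$$
Molev and Ragoucy \cite{MR} studied this relation for the Yang $R$-matrix, together with the condition $B(u)B(-u)=1$, and realized the resulting algebras inside the Yangian. Ko\v{z}i\'c \cite{K} combined two such algebras into a subalgebra $\A_c=\A_c(\gl_N)$ of the double Yangian at the level $c$. It deforms the enveloping algebra of an affine Lie algebra twisted by an inner involution.

The main theorem of \cite{K} makes the vacuum module $\Wc_c$ over $\A_c$ into a quasi module, in the sense of Li \cite{Li}, for the quantum vertex algebra $\Vc_{2c}(\gl_N)$ of Etingof and Kazhdan \cite{EK}. The construction was extended to all restricted modules by Ko\v{z}i\'c and Serti\'c \cite{KS} for the orthogonal and symplectic twisted Yangians, and by Bagnoli and Ko\v{z}i\'c \cite[Thm.~6.3]{BK} for the reflection algebras of the general linear Lie superalgebra. To our knowledge, no converse has been obtained in any of these settings. Two-way correspondences are known in neighbouring cases. Li \cite{Li2} identified restricted modules for twisted affine Lie algebras with equivariant quasi modules for affine vertex algebras, and ordinary $\Vc_c(\gl_N)$-modules were identified in \cite{K2} with restricted modules for a quantum current algebra.

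Our main result, Theorem \ref{main}, is an isomorphism between the category of restricted $\A_c$-modules and the category of equivariant quasi $\Vc_{2c}(\gl_N)$-modules, for every $c$ and every involution considered in \cite{K}. The first difficulty is the meaning of equivariance. Li's condition has the form $Y_W(\rho a,z)=Y_W(a,-z)$ for a symmetry $\rho$ of the vertex algebra, and Proposition \ref{nogo} shows that no such $\rho$ exists after quantization. Instead, we factor the quantum current of a quasi module into two parts, in the form introduced by Reshetikhin and Semenov-Tian-Shansky \cite{RS}, and ask that both parts be unitary. The three reflection relations are not assumed. We deduce them from weak associativity by a Liouville-type argument.

We then turn to the center. Families of central elements of the completion $\widetilde{\A}_c$, and of invariants of $\Wc_c$, were constructed in \cite{K} from the center of $\Vc_{2c}(\gl_N)$ found in \cite{JKMY}; see \cite{BK,KS} for analogous families. Theorem \ref{center} shows that the elements of \cite{K}, suitably renormalized, generate the whole center and all invariants, and it selects algebraically independent generators. This is an analogue of the Feigin--Frenkel theorem \cite{FF} for $\A_c$. We do not treat the superalgebras or the orthogonal and symplectic twisted Yangians.

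\section{Reflection algebras}
\numberwithin{equation}{section}

This section recalls the double Yangian and the algebra $\A_c$. We establish a presentation of $\A_c$ and a property of its completion.

\subsection{Double Yangian for $\gl_N$}
Let $N\geqslant2$ and $\g=\gl_N$. For a $\CC[[h]]$-module $W$ put $W_l=W/h^lW$. We write $W((z))_h$ and $W[z^{-1}]_h$ for the inverse limits of $W_l((z))$ and $W_l[z^{-1}]$. A submodule $W'\subset W$ is \emph{saturated} if $h\xi\in W'$ implies $\xi\in W'$. We omit the tensor factors $\End\CC^N$ when saying where the entries of a matrix lie, and subscripts indicate on which factors a matrix acts. Negative powers of a sum are expanded in negative powers of its leftmost variable.

Let $P$ be the permutation of $\CC^N\otimes\CC^N$, and let $g(u)\in1+u^{-1}\CC[[u^{-1}]]$ be determined by $g(u+N)=g(u)(1-u^{-2})$. The matrices
$$R(u)=1-hPu^{-1},\qquad \Rb(u)=g(u/h)R(u)$$
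satisfy the Yang--Baxter equation, and $\Rb(u)\Rb(-u)=1$. Denote by $\DY_c$ the $h$-adically completed double Yangian at the level $c\in\CC$. Its generators are the coefficients of
$$t_{ij}(u)=\delta_{ij}+h\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r},\qquad t^+_{ij}(u)=\delta_{ij}-h\sum_{r\geqslant1}t_{ij}^{(-r)}u^{r-1}.$$
Each of the matrices $T(u)=(t_{ij}(u))$ and $T^+(u)=(t^+_{ij}(u))$ satisfies the relation
\begin{equation}\label{rtt}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v),
\end{equation}
and
\begin{equation}\label{rtt3}
\Rb(u-v+hc/2)T_1(u)T_2^+(v)=T_2^+(v)T_1(u)\Rb(u-v-hc/2).
\end{equation}

We use the Poincar\'e--Birkhoff--Witt (PBW) theorem \cite[Thm.~2.2 and Sect.~4.2]{JKMY} in the following form. The dual Yangian $\mathrm{Y}^+$, defined by the relations for $T^+(u)$, embeds in $\DY_c$. The algebra $\DY_c$ is topologically free, and $\DY_c/h\DY_c$ is the algebra $U_c(\widehat\g)$ generated by $x[s]$, where $x\in\g$ and $s\in\mathbb Z$, with
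$$\big[x[r],y[s]\big]=[x,y][r+s]+c\,r\,\delta_{r+s,0}\big(\tr xy-\tfrac1N\tr x\tr y\big).$$
The images of $t_{ij}^{(r)}$ and $t_{ij}^{(-r)}$ are $E_{ij}[r-1]$ and $E_{ij}[-r]$. We call $s$ the \emph{loop degree} of $x[s]$ and of the corresponding generator. A monomial is \emph{ordered} if the loop degrees of its factors weakly increase, ties being broken in a fixed way. The ordered monomials form a topological basis of $\DY_c$.

For $p\geqslant0$ let $I_p$ be the closed left ideal generated by all $t_{ij}^{(r)}$ with $r>p$. Put $\Vc^{(p)}=\DY_c/I_p$ and let $\vac_p$ be the image of $1$. For $r,s\geqslant1$, relation \eqref{rtt} writes $[t^{(r)}_{ij},t^{(s)}_{i'j'}]$ as a combination of monomials with a smaller sum of superscripts, each containing a superscript at least $\max(r,s)$. Hence $I_p$ is the closed span of the ordered monomials containing a superscript greater than $p$, and $\Vc^{(p)}$ is topologically free. By this description and \eqref{rtt3}, $T(u)$ maps $\Vc^{(p)}$ to $\Vc^{(p)}[u^{-1}]_h$.

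The completed double Yangian is the algebra $\widetilde{\DY}_c=\varprojlim\Vc^{(p)}$. Its topology is given by the left ideals $\{x: x\vac_p\in h^l\Vc^{(p)}\}$. The module $\Vc^{(0)}$ is the vacuum module $\Vc_c(\gl_N)$, which is the $h$-adic completion of $\mathrm{Y}^+$. We write $\vac=\vac_0$.

\subsection{Algebra $\A_c$}
Fix $0\leqslant M\leqslant N$, and let $G=\mathrm{diag}(\varepsilon_1,\ldots,\varepsilon_N)$ have $M$ diagonal entries $1$ and $N-M$ diagonal entries $-1$. Following \cite{K}, define $b_{ij}^{(\pm r)}\in\DY_c$ by
\begin{align*}
B^+(u)&=T^+(u)\,G\,T^+(-u)^{-1}=G-h\sum_{r\geqslant1}\big(b_{ij}^{(-r)}\big)u^{r-1},\\
B(u)&=T(u+hc)\,G\,T(-u)^{-1}=G+h\sum_{r\geqslant1}\big(b_{ij}^{(r)}\big)u^{-r}.
\end{align*}
The algebra $\A_c$ is the smallest saturated subalgebra of $\DY_c$ containing these elements. Let $\widehat\A_c$ be its closure in $\DY_c$. Throughout the paper we put
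$$k=2c,\qquad k_+=0,\qquad k_-=k,\qquad B^-(z)=B(z+hc/2).$$
In this notation the relations of \cite[Sect.~1.2]{K} read
\begin{gather}
B^\pm(z)B^\pm(-z-k_\pm h)=1,\label{uni}\\
R(z-w)B_1^\pm(z)R(z+w+k_\pm h)B_2^\pm(w)=B_2^\pm(w)R(z+w+k_\pm h)B_1^\pm(z)R(z-w),\label{re}\\
\Rb(z-w+kh)B_1^-(z)\Rb(z+w)B_2^+(w)=B_2^+(w)\Rb(z+w+kh)B_1^-(z)\Rb(z-w).\label{mix}
\end{gather}
In \eqref{re} one may clear the denominators or replace $R$ by $\Rb$. An $\A_c$-module $W$ is \emph{restricted} if it is topologically free and $B^-(z)$ maps $W$ to $W[z^{-1}]_h$. All $\Vc^{(p)}$ are restricted.

Put $X_{ij}[s]=(1+(-1)^s\varepsilon_i\varepsilon_j)E_{ij}[s]$ and
$$X^+(z)=\sum_{s<0}X[s]z^{-s-1},\qquad X^-(z)=\sum_{s\geqslant0}X[s]z^{-s-1},\qquad X(z)=X^+(z)+X^-(z).$$
The definitions give
\begin{equation}\label{limit}
B^\pm(z)G\equiv1\mp hX^\pm(z)\pmod{h^2}.
\end{equation}
Assign to $b_{ij}^{(\pm r)}$ the loop degree $s$ of $t_{ij}^{(\pm r)}$, and call this generator \emph{admissible} if $\varepsilon_i\varepsilon_j=(-1)^s$. Modulo $h$ it then equals $2\varepsilon_jE_{ij}[s]$. Let $\Lf$ be the span of all $X_{ij}[s]$, let $\Lf_{\geqslant p}$ be the span of those with $s\geqslant p$, and let $U\subset U_c(\widehat\g)$ be the subalgebra generated by $\Lf$. By the PBW theorem, $U_p=U/U\Lf_{\geqslant p}$ embeds in $\Vc^{(p)}/h\Vc^{(p)}$.

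The next statement is an $h$-adic form of the presentations in \cite{MR} and \cite[Sect.~3]{BK}, and its proof follows the same plan.

\begin{pro}\label{pres}
The subalgebra $\widehat\A_c\subset\DY_c$ is saturated, and the ordered monomials in the admissible generators form a topological basis of it. To give an action of $\A_c$ on a topologically free module $W$ is the same as to give operators $b_{ij}^{(\pm r)}\in\End W$ satisfying \eqref{uni}--\eqref{mix}.
\end{pro}

\begin{proof}
In the $h$-adically completed free algebra on the $b_{ij}^{(\pm r)}$, relation \eqref{uni} is divisible by $h$. Relations \eqref{re}, with denominators cleared, and \eqref{mix} are divisible by $h^2$. Let $\mathcal A$ be the quotient by the closed ideal generated by the divided relations.

Modulo $h$, relation \eqref{uni} says that the inadmissible generators vanish. The other relations imply that the commutator of two generators is a linear combination of generators and $1$. Thus the ordered monomials in admissible generators span $\mathcal A/h\mathcal A$. Their images in $U_c(\widehat\g)$ are linearly independent, so $\mathcal A/h\mathcal A\to\DY_c/h\DY_c$ is injective. Since $\DY_c$ is torsion-free, it follows by induction on $l$ that an element of $\mathcal A$ with image in $h^l\DY_c$ lies in $h^l\mathcal A$. Hence $\mathcal A$ maps isomorphically onto a closed saturated subalgebra, which must be $\widehat\A_c$.

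Finally, $\A_c$ is dense and saturated in $\widehat\A_c$, so the two algebras have the same topologically free modules. On such modules the relations may be divided by $h$.
\end{proof}

Since $B(u)\vac=G\vac$, the submodule $\Wc_c=\widehat\A_c\vac\subset\Vc_c(\gl_N)$ is closed and saturated, and $\Wc_c/h\Wc_c=U_0$. It is the vacuum module of \cite{K}. We define $\widetilde\A_c$ as the closure of $\A_c$ in $\widetilde\DY_c$. This is the completion used in \cite[Sect.~3]{K}, with the limits over $p$ and over the powers of $h$ taken simultaneously.

\begin{lem}\label{sat}
The subalgebra $\widetilde\A_c\subset\widetilde\DY_c$ is saturated. Hence $\widetilde\A_c/h\widetilde\A_c$ embeds in $\widetilde U=\varprojlim U_p$.
\end{lem}

\begin{proof}
Let $x\in\widetilde\DY_c$ satisfy $hx\in\widetilde\A_c$, and fix $l,p$. Choose $s\geqslant p$ so that $b_{ij}^{(r)}\vac_p\in h^{l+1}\Vc^{(p)}$ for all $r>s$. Choose $y\in\widehat\A_c$ with $(hx-y)\vac_s\in h^{l+1}\Vc^{(s)}$. Then $y$ modulo $h$ lies in $U\Lf_{\geqslant s}$. So $y=y'+hy''$, where $y''\in\widehat\A_c$ and $y'\in\sum_{r>s}\sum_{i,j}\widehat\A_cb^{(r)}_{ij}$. It follows that $(x-y'')\vac_p\in h^l\Vc^{(p)}$. Thus $x\in\widetilde\A_c$.
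\end{proof}

\section{Equivariant quasi modules}

Here we define equivariant quasi modules for $V=\Vc_{k}(\gl_N)$, where $k=2c$, and identify them with restricted $\A_c$-modules.

\subsection{Quasi modules and the main theorem}
For $u=(u_1,\ldots,u_n)$ write $T^+_{[n]}(u)=T_1^+(u_1)\cdots T^+_n(u_n)$, and define $T_{[n]}(u)$ likewise. Put $z+u=(z+u_1,\ldots,z+u_n)$. By \cite{EK}, $V$ is a quantum vertex algebra with vacuum vector $\vac$ and
$$Y\big(T^+_{[n]}(u)\vac,z\big)=T^+_{[n]}(z+u)\,T_{[n]}(z+u+kh/2)^{-1}.$$
For $x=(x_1,\ldots,x_n)$, $y=(y_1,\ldots,y_m)$ and $\alpha\in\CC$ set
\begin{align*}
\Rc_\alpha(x,y)&=\prod^{\longrightarrow}_{1\leqslant i\leqslant n}\ \prod^{\longleftarrow}_{1\leqslant j\leqslant m}\Rb_{i,n+j}(x_i-y_j+\alpha h),\\
\Ru_\alpha(x,y)&=\prod^{\longrightarrow}_{1\leqslant i\leqslant n}\ \prod^{\longrightarrow}_{1\leqslant j\leqslant m}\Rb_{i,n+j}(x_i+y_j+\alpha h).
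\end{align*}
In formulae involving these products, the matrices attached to $x$ act on the first $n$ tensor factors and those attached to $y$ on the last $m$. Let $\Ts(s)=T(-s-kh/2)$, acting on $V$. Relation \eqref{rtt3} at the level $k$ gives
\begin{gather}
Y\big(T^+_{[n]}(u)\vac,z_0\big)\,\Rc_k(z_0+u,v)^{-1}\,T^+_{[m]}(v)\,\Rc_0(z_0+u,v)\vac=T^+_{[n]}(z_0+u)T^+_{[m]}(v)\vac,\label{V1}\\
\Ts(s)\,T^+_{[m]}(v)\vac=\Ru_0(s,v)\,T^+_{[m]}(v)\,\Ru_k(s,v)^{-1}\vac.\label{V2}
\end{gather}

A \emph{quasi $V$-module} \cite{Li} is a topologically free module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon V\to\Hom(W,W((z))_h)$ such that $Y_W(\vac,z)=1$ and the following holds. For all $a,b\in V$, $\xi\in W$ and $l\geqslant1$ there is a nonzero $f\in\CC[x_1,x_2]$ with
\begin{equation}\label{assoc}
f(z_0+w,w)\big(Y_W(a,z_0+w)Y_W(b,w)\xi-Y_W(Y(a,z_0)b,w)\xi\big)\equiv0\pmod{h^l}.
\end{equation}
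We call $L(z)=Y_W(T^+(0)\vac,z)$ the \emph{quantum current} of $W$.

\begin{lem}\label{birk}
There is a unique factorization $L(z)=B^+(z)B^-(z)^{-1}$ with
$$B^+(z)\in G+h(\End W)[[z]],\qquad B^-(z)\in G+hz^{-1}\Hom(W,W[z^{-1}]_h).$$
A homomorphism of quasi modules intertwines these factors.
\end{lem}

\begin{proof}
Write $L=1-h\lambda$ and $B^-=G+h\beta$. The product $LB^-$ has no negative powers of $z$ if and only if $\beta=(\lambda G+h\lambda\beta)_-$, where the subscript denotes the polar part. This equation has a unique solution, obtained by iteration. The iteration commutes with homomorphisms.
\end{proof}

\begin{defn}\label{def}
A quasi $V$-module $W$ is \emph{$G$-equivariant} if
\begin{enumerate}
\item[(E1)] the polynomial in \eqref{assoc} can always be chosen of the form $x_1^r(x_1+x_2)^r$;
\item[(E2)] the factors $B^\pm(z)$ of its quantum current satisfy \eqref{uni}.
\end{enumerate}
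\end{defn}

Condition (E1) allows only one additional pole, the mirror image of the diagonal. Condition (E2) implies that the matrix $\lambda(z)=h^{-1}(1-L(z))$ satisfies $\lambda(-z)\equiv-G\lambda(z)G$ modulo $h$. These are the conditions of \cite{Li2} for the group $\{\pm1\}$.

On a restricted $\A_c$-module, and for $x=z+u$, put
$$\Bu^\pm(x)=\prod^{\longrightarrow}_{1\leqslant i\leqslant n}\Big(B_i^\pm(x_i)\prod^{\longrightarrow}_{i<j\leqslant n}\Rb_{ij}(x_i+x_j+k_\pm h)\Big),\qquad \Lc(x)=\Bu^+(x)\Bu^-(x)^{-1}.$$

\begin{thm}\label{main}
Let $c\in\CC$.
\begin{enumerate}
\item Every restricted $\A_c$-module $W$ has a unique structure of $G$-equivariant quasi $\Vc_{2c}(\gl_N)$-module such that
\begin{equation}\label{Y}
Y_W\big(T^+_{[n]}(u)\vac,z\big)=\Lc(z+u)\quad\text{for all }n.
\end{equation}
\item On every $G$-equivariant quasi $\Vc_{2c}(\gl_N)$-module, the factors of the quantum current define a restricted action of $\A_c$.
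\item These constructions are mutually inverse isomorphisms of categories.
\end{enumerate}
\end{thm}

For $W=\Wc_c$, the quasi module structure in (1) is that of \cite[Thm.~2.7]{K}. The new content of the theorem is in (2) and (3).

We first restate (E1). Let
$$\Mc_l=W_l[[z,w]]\big[z^{-1},w^{-1},(z-w)^{-1},(z+w)^{-1}\big].$$
There are injective expansion maps
$$\iota_{z,w}\colon\Mc_l\to W_l((z))((w)),\qquad \iota_{w,z}\colon\Mc_l\to W_l((w))((z)),\qquad \iota_0\colon\Mc_l\to W_l((w))((z_0)),$$
where $z=w+z_0$ in the last one. A power series is divisible by a linear form exactly when it vanishes on the corresponding line. Hence each $F\in\Mc_l$ is uniquely a reduced fraction. We call $F$ \emph{regular} along a line if the equation of that line does not occur in the denominator. Regularity along $z=0$ means that $\iota_{w,z}F$ has no negative powers of $z$. Regularity along $z=w$ means that $\iota_0F$ has no negative powers of $z_0$.

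\begin{lem}\label{mero}
The congruence \eqref{assoc} holds for some $f=x_1^r(x_1+x_2)^r$ if and only if there is $F\in\Mc_l$ with
$$\iota_{z,w}F=Y_W(a,z)Y_W(b,w)\xi,\qquad \iota_0F=Y_W(Y(a,z_0)b,w)\xi.$$
\end{lem}

\begin{proof}
The two summands in \eqref{assoc} lie in $W_l((z_0))((w))$ and $W_l((w))((z_0))$, respectively. If their products with $f$ agree, the common value lies in $W_l[[z_0,w]][z_0^{-1},w^{-1}]$, and we let $F$ be its quotient by $f$. Conversely, given $F$, the product $z^r(z+w)^rF$ lies in this space for large $r$, so its two expansions agree.
\end{proof}

\subsection{From restricted modules to quasi modules}
We prove Theorem \ref{main}(1). The $R$-matrix calculations are those of \cite{K,KS}. We include the argument because we need the recursion \eqref{rec} below, and because \eqref{Y} prescribes $Y_W$ only on $h^n$ times a monomial of length $n$.

Let $x=z+u$ and $y=w+v$, and omit the arguments $(x,y)$ of $\Rc_\alpha$ and $\Ru_\alpha$. Repeated use of \eqref{re}, \eqref{mix} and the Yang--Baxter equation gives, as in \cite[Prop.~2.6]{K},
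\begin{align*}
\Rc_0\,\Bu^\pm(x)\,\Ru_{k_\pm}\Bu^\pm(y)&=\Bu^\pm(y)\,\Ru_{k_\pm}\Bu^\pm(x)\,\Rc_0,\\
\Rc_k\,\Bu^-(x)\,\Ru_0\,\Bu^+(y)&=\Bu^+(y)\,\Ru_k\,\Bu^-(x)\,\Rc_0.
\end{align*}
Combining the second identity with each case of the first, we get
\begin{align}
\Rc_k\,\Bu^-(x)\,\Ru_0\,\Lc(y)&=\Lc(y)\,\Rc_0\,\Bu^-(x)\,\Ru_k,\label{cm}\\
\Rc_0^{-1}\,\Bu^+(y)\,\Ru_0\,\Lc(x)&=\Lc(x)\,\Rc_k^{-1}\,\Bu^+(y)\,\Ru_k.\label{cp}
\end{align}
For the concatenated tuple $(x,y)$ we have $\Bu^\pm(x,y)=\Bu^\pm(x)\,\Ru_{k_\pm}\Bu^\pm(y)$. Together with \eqref{cm}, this gives
\begin{equation}\label{concat}
\Lc(x,y)=\Bu^+(x)\,\Ru_0\,\Lc(y)\,\Ru_k^{-1}\,\Bu^-(x)^{-1}=\Lc(x)\,\Rc_k^{-1}\,\Lc(y)\,\Rc_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $\mathcal E=\Hom(W,W((z))_h)$, a topologically free module. By \eqref{re} and the Yang--Baxter equation,
$$R_{i,i+1}(x_i-x_{i+1})\,\Bu^\pm(x)=P_{i,i+1}\Bu^\pm(\ldots,x_{i+1},x_i,\ldots)P_{i,i+1}\,R_{i,i+1}(x_i-x_{i+1}).$$
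The same identity then holds for $\Lc(x)$. So \eqref{Y} respects the defining relations of $\mathrm Y^+$ and defines a linear map $Y_W\colon\mathrm Y^+\vac\to\mathcal E[h^{-1}]$. The first equality in \eqref{concat} for $n=1$, together with \eqref{V2}, gives
\begin{equation}\label{rec}
Y_W(T^+(u)a,z)=B^+(z+u)\,Y_W\big(\Ts(2z+u)a,z\big)\,B^-(z+u)^{-1}.
\end{equation}

Let $F_d\subset V$ be the span of the monomials in the $t_{ij}^{(-r)}$ of length at most $d$. Induction on $d$, using \eqref{rtt3}, shows that $\Ts(s)a\in a+hF_d[s^{-1}]_h$ for $a\in F_d$. Suppose that $Y_W(F_d)\subset\mathcal E$. For $a\in F_d$ the right-hand side of \eqref{rec} then has coefficients in $\mathcal E$ and is congruent to $Y_W(a,z)$ modulo $h$. Hence $Y_W(t_{ij}^{(-r)}a,z)\in\mathcal E$, so $Y_W(F_{d+1})\subset\mathcal E$. Thus $Y_W$ extends uniquely to a map $V\to\mathcal E$, and \eqref{rec} holds for all $a\in V$.

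For matrices $C$ and $D$ acting on the first $n$ and the last $m$ factors, write
$$C\,\Rc_k^{-1}D\,\Rc_0=\Xi(z-w)(CD).$$
Here $\Xi(z_0)$ is a linear operator on $(\End\CC^N)^{\otimes(n+m)}$ with coefficients in $\CC[z_0^{-1}][[u,v,h]]$. It is invertible, since $\Xi\equiv1$ modulo $h$. For $\xi\in W_l$, the first expression in \eqref{concat} shows that
$$F=\Xi(z-w)^{-1}\Lc(z+u,w+v)\xi$$
has coefficients in $\Mc_l$ with respect to $u,v$. By \eqref{concat} and \eqref{V1},
$$\iota_{z,w}F=\Lc(z+u)\Lc(w+v)\xi,\qquad \iota_0F=Y_W\big(Y(T^+_{[n]}(u)\vac,z_0)T^+_{[m]}(v)\vac,w\big)\xi.$$
Lemma \ref{mero} gives (E1) for the coefficients of $T^+_{[n]}(u)\vac$ and $T^+_{[m]}(v)\vac$. It extends to all of $V$ by linearity, division by $h$ and continuity. Finally, the given matrices $B^\pm(z)$ are the factors of $L(z)$ by the uniqueness in Lemma \ref{birk}. So (E2) holds.
\end{proof}

The same identities recover the commutativity proved in \cite[Sect.~3]{K}.

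\begin{lem}\label{comm}
If $a\in V$ satisfies $T(u)a=a$, then $Y_W(a,z)$ commutes with $\A_c$ on every restricted module $W$.
\end{lem}

\begin{proof}
Take $n=1$ in \eqref{cm} and $m=1$ in \eqref{cp}. By \eqref{V2} and $\Rb(u)^{-1}=\Rb(-u)$, these identities say that
\begin{align*}
B^-(z)\,Y_W(\Ts(z+w)a,w)&=Y_W(\Ts(-z+w-kh)a,w)\,B^-(z),\\
B^+(w)\,Y_W(\Ts(z+w)a,z)&=Y_W(\Ts(z-w)a,z)\,B^+(w)
\end{align*}
for every coefficient $a$ of $T^+_{[n]}(u)\vac$. Hence they hold for all $a\in V$, and the lemma follows.
\end{proof}

\subsection{From quasi modules to restricted modules}
Let $W$ be a $G$-equivariant quasi module, with quantum current $L(z)=B^+(z)B^-(z)^{-1}$. We work modulo an arbitrary power $h^l$. A linear map $W_l\to\Mc_l$ will be called a \emph{meromorphic operator}. Such an operator may be multiplied by $R$-matrices on either side, by $B^+(z)^{\pm1}$ on the left, and by $B^-(z)^{\pm1}$ on the right. The last operation is defined because $B^-(z)^{\pm1}\xi$ is a polynomial in $z^{-1}$ for $\xi\in W_l$. All these operations commute with the expansion maps.

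\begin{lem}\label{Lambda}
There is a meromorphic operator $\Lambda$, regular along $z=w$, such that
\begin{align}
\iota_{z,w}\Lambda&=L_1(z)\,\Rb(z-w+kh)^{-1}L_2(w)\,\Rb(z-w),\label{L1}\\
\iota_{w,z}\Lambda&=\Rb(-w+z)^{-1}L_2(w)\,\Rb(-w+z-kh)\,L_1(z).\label{L2}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{mero}, formula \eqref{L1} defines a meromorphic operator $\Lambda(z,w)$. By the same lemma and \eqref{V1},
$$\iota_0\Lambda=Y_W(T_1^+(z_0)T_2^+(0)\vac,w).$$
So $\Lambda$ is regular along $z=w$.

The operator $\Lambda'=P\Lambda(w,z)P$ is therefore also regular along $z=w$. Its expansion at $w=z-z_0$ is $Y_W(T_2^+(-z_0)T_1^+(0)\vac,z)$. Lemma \ref{mero} with $b=\vac$ gives $Y_W(a,w+z_0)=Y_W(Y(a,z_0)\vac,w)$. Hence
$$\iota_0\Lambda'=Y_W(T_2^+(0)T_1^+(z_0)\vac,w).$$
Now \eqref{rtt} for $T^+$ and the injectivity of $\iota_0$ give $\Rb(z-w)\Lambda=\Lambda'\,\Rb(z-w)$. Applying $\iota_{w,z}$ yields \eqref{L2}.
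\end{proof}

Consider the meromorphic operator
$$\Gamma(z,w)=\Rb(z+w)^{-1}B_1^+(z)^{-1}\,\Lambda\,B_1^-(z)\,\Rb(z+w+kh),$$
and put
$$K=\Rb(z-w+kh)B_1^-(z)\Rb(z+w),\qquad K'=\Rb(z-w)B_1^-(z)\Rb(z+w+kh).$$
By \eqref{L1} and \eqref{L2},
\begin{align}
\iota_{z,w}\Gamma&=K^{-1}L_2(w)K',\label{G1}\\
\iota_{w,z}\Gamma&=\Rb(w+z)^{-1}B_1^+(z)^{-1}\Rb(-w+z)^{-1}\label{G2}\\
&\qquad\cdot L_2(w)\,\Rb(-w+z-kh)B_1^+(z)\Rb(w+z+kh).\nonumber
\end{align}

\begin{lem}\label{liouville}
We have $\Gamma(z,w)=L_2(w)$.
\end{lem}

\begin{proof}
The operator $\Gamma$ is regular along $z=w$ by Lemma \ref{Lambda}, and along $z=0$ by \eqref{G2}. Both $K$ and $K'$ equal $G_1$ up to negative powers of $z$. So by \eqref{G1} the series $\iota_{z,w}(\Gamma-L_2(w))$ contains only negative powers of $z$. It therefore suffices to exclude a pole along $z=-w$, which we do order by order in $h$.

Suppose that $\Gamma\equiv L_2(w)$ modulo $h^j$, where $j\geqslant0$. Take $l=j+1$ and write $\Gamma=L_2(w)+h^j\Delta(z,w)$, where $\Delta$ is a meromorphic operator on $W/hW$. By (E2) and the unitarity of $\Rb$, the substitution $z\mapsto-z-kh$ takes $K$ to $K^{-1}$ and $K'$ to $K'^{-1}$. Also $K\equiv K'\equiv G_1$ modulo $h$. Using \eqref{G1}, we compute with values in $W_l[z^{-1}]((w))$:
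\begin{align*}
L_2(w)=K\Gamma K'^{-1}&=KL_2(w)K'^{-1}+h^jG_1\Delta(z,w)G_1\\
&=\Gamma(-z-kh,w)+h^jG_1\Delta(z,w)G_1\\
&=L_2(w)+h^j\big(\Delta(-z,w)+G_1\Delta(z,w)G_1\big).
\end{align*}
Thus $\Delta(-z,w)=-G_1\Delta(z,w)G_1$. Since $\Delta$ is regular along $z=w$, it is regular along $z=-w$. It is regular along $z=0$ as well, so its values lie in $(W/hW)[[z,w]][w^{-1}]$. As they contain only negative powers of $z$, they vanish. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Lemma \ref{liouville} and \eqref{G1} give $KL_2(w)=L_2(w)K'$. Equivalently,
\begin{equation}\label{Q}
Q:=B_2^+(w)^{-1}KB_2^+(w)=B_2^-(w)^{-1}K'B_2^-(w).
\end{equation}
Put $K''=\Rb(z+w+kh)B_1^-(z)\Rb(z-w)$. The equality $Q=K''$ would give both \eqref{mix} and \eqref{re} for $B^-$. To prove it, let $D$ be the quotient of $Q-K''$ by the invertible scalar series $g((z-w)/h)\,g((z+w+kh)/h)$.

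By the first expression in \eqref{Q}, $D$ has no negative powers of $w$. By the second, with $\check R(s)=s-hP$,
\begin{align*}
(z-w)(z+w+kh)B_2^-(w)D&=\check R(z-w)B_1^-(z)\check R(z+w+kh)B_2^-(w)\\
&\quad-B_2^-(w)\check R(z+w+kh)B_1^-(z)\check R(z-w).
\end{align*}
On a vector of $W_l$, the right-hand side is a Laurent polynomial in $z,w$. It has degree at most $1$ in $w$, because $G_2$ commutes with $B_1^-(z)$. It vanishes at $w=z$, because $PB_1^-(z)=B_2^-(z)P$ and $P$ commutes with $\check R$. It vanishes at $w=-z-kh$, because there $B_1^-(z)PB_2^-(w)=P=B_2^-(w)PB_1^-(z)$ by (E2). These two roots and their difference are units in $(\CC[h]/h^l)[z^{\pm1}]$. So the Laurent polynomial is divisible by $(z-w)(z+w+kh)$, and the quotient contains only negative powers of $w$. The same is then true of $D$. Hence $D=0$.

It remains to prove \eqref{re} for $B^+$. Lemma \ref{liouville} and \eqref{G2} give
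$$\Rb(-w+z)B_1^+(z)\Rb(w+z)L_2(w)=L_2(w)\Rb(-w+z-kh)B_1^+(z)\Rb(w+z+kh).$$
Apply \eqref{mix} with the variables and the tensor factors interchanged. It turns the right-hand side into
$$B_2^+(w)\Rb(w+z)B_1^+(z)\Rb(-w+z)B_2^-(w)^{-1}.$$
Multiplying by $B_2^-(w)$ on the right gives \eqref{re} for $B^+$.

Thus \eqref{uni}--\eqref{mix} all hold. By Proposition \ref{pres}, $W$ is an $\A_c$-module, and it is restricted by Lemma \ref{birk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Starting from a restricted module, we recover its action by Lemma \ref{birk}. Now start from an equivariant quasi module $(W,Y_W)$, and let $Y'_W$ be the map obtained by applying (2) and then (1). The set
$$V'=\{a\in V:Y_W(a,z)=Y'_W(a,z)\}$$
is a closed saturated submodule. It contains $\vac$ and the entries of $T^+(0)\vac$. By Lemma \ref{mero}, it contains the coefficients of $Y(a,z_0)b$ whenever $a,b\in V'$. By \eqref{V1} with $n=1$ and $u=0$, and induction on $m$, it contains all coefficients of $T^+_{[m]}(v)\vac$. So $V'=V$.

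Finally, an $\A_c$-linear map intertwines the operators \eqref{Y}, and a homomorphism of quasi modules is $\A_c$-linear by Lemma \ref{birk}.
\end{proof}

\section{Center of $\widetilde\A_c$ and invariants of the vacuum module}

In this section we compute the leading terms of the quasi module map. We use them first to rule out equivariance of the classical form, and then to determine the center and the invariants.

\subsection{Symbols of the quasi module map}
The coefficients of $\Lc(z+u)$ are convergent series in $\widetilde\A_c$. By Lemma \ref{sat}, they are divisible in $\widetilde\A_c$ by any power of $h$ which divides their action on all $\Vc^{(p)}$. Hence there is a $\CC[[h]]$-linear map
$$\widetilde Y(\cdot,z)\colon V\to\widetilde\A_c[[z^{\pm1}]]$$
which acts on each $\Vc^{(p)}$ as the quasi module map. Let $\overline Y(\cdot,z)\colon V/hV\to\widetilde U[[z^{\pm1}]]$ be its reduction modulo $h$.

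From now on $p$ is even. Put
$$\Xc=\{Z\in\g[[z]]:Z(-z)=-GZ(z)G\},\qquad \pf=\{Z\in\g[[z]]:Z(-z)=GZ(z)G\}.$$
Filter $U_p$ by the PBW degree, that is, by the length of monomials. Then $\gr U_p$ is the algebra of polynomial functions on $z^{-p}\Xc$, with $X(z)$ as the generic element. Commutators with $\Lf_{\geqslant0}$ preserve $U\Lf_{\geqslant p}$ and so act on $U_p$. The induced action on $\gr U_p$ is the adjoint action of $\pf$, with $E_{ij}[s]$ corresponding to $z^se_{ji}$.

The space $V/hV$ is also filtered by the PBW degree, and $\gr(V/hV)$ is the polynomial algebra in the $E_{ij}[-r]$, $r\geqslant1$. For a polynomial $\sigma$ in this algebra, let $\sigma[X]$ be the result of the substitution $E[-r]\mapsto\partial_z^{r-1}X(z)/(r-1)!$.

\begin{lem}\label{symb}
Let $a\in V/hV$ have PBW degree $d$ and symbol $\sigma$. Then the coefficients of $\overline Y(a,z)$ raise the PBW degree on $U_p$ by at most $d$, and $\overline Y(a,z)$ induces multiplication by $\sigma[X]$ on $\gr U_p$. If $a$ is homogeneous of loop degree $-e$, then the coefficient of $z^r$ is homogeneous of loop degree $-e-r$. Moreover, $\sigma\neq0$ implies $\sigma[X]\neq0$ on $\Xc$.
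\end{lem}

\begin{proof}
Let $E^+(u)=\sum_{s<0}E[s]u^{-s-1}$ and $E^-(u)=\sum_{s\geqslant0}E[s]u^{-s-1}$. By \eqref{limit}, the terms of order $h$ in \eqref{rec} give
$$\overline Y(E^+(u)a,z)=X^+(z+u)\overline Y(a,z)+\overline Y(a,z)X^-(z+u)-G\,\overline Y(E^-(-2z-u)a,z)\,G.$$
The coefficients of $E^-$ do not raise the PBW degree on $V/hV$. So the assertions on degrees and symbols follow by induction on $d$. The last assertion holds because polynomial elements of $\Xc$ have arbitrary jets at $z=1$.
\end{proof}

The next result explains the form of Definition \ref{def}.

\begin{pro}\label{nogo}
There is no map $\rho\colon V\to V$ such that $Y_W(\rho a,z)=Y_W(a,-z)$ for all $a\in V$ and all restricted $\A_c$-modules $W$.
\end{pro}

\begin{proof}
Take $W=\Vc^{(2)}$ and suppose that $L(-z)=Y_W(a,z)$ for a matrix $a$ over $V$. Write $B^+(z)G=1-h\alpha(z)$ and $B^-(z)G=1+h\beta(z)$. By \eqref{uni},
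$$L(z)=(1-h\alpha(z))(1+h\beta(z))^{-1},\qquad GL(-z)G=(1-h\alpha(z))^{-1}(1+h\beta(z-kh)).$$
With \eqref{limit} this gives
$$L(z)+GL(-z)G-2\equiv h^2\big((X^+)^2+2X^+X^-+(X^-)^2-k\,\partial_zX^-\big)\pmod{h^3}.$$
The left-hand side is the image under $Y_W$ of a matrix over $V$. By Lemma \ref{symb}, $Y_W$ is injective modulo $h$, so this matrix is $h^2a'$ for some $a'$. The same lemma shows that $a'$ modulo $h$ has PBW degree at most $2$, and that its quadratic symbol satisfies
$$\sigma[X]=(X^+)^2+2X^+X^-+(X^-)^2\quad\text{on }z^{-2}\Xc.$$
Restriction to $\Xc$, where $X^-=0$, gives $\sigma=E[-1]^2$. Hence $X^+X^-=X^-X^+$ on $z^{-2}\Xc$. This fails for $X^-=z^{-1}e_{11}$ and $X^+$ equal to whichever of $e_{12}$ and $ze_{12}$ lies in $\Xc$.
\end{proof}

\subsection{Invariant polynomials}
Let $\chi_m(Z)$ be the sum of the principal $m\times m$ minors of $Z$, and let $\chi_{m,r}$ be its coefficient of $z^r$. Put $q=\min(M,N-M)$. Let $\nu_m$ be the least integer such that $\nu_m\geqslant\max(0,m-2q)$ and $\nu_m\equiv m\pmod 2$. Set
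$$\mathcal I_p=\{(m,r):1\leqslant m\leqslant N,\ r\equiv m\ (\mathrm{mod}\ 2),\ r\geqslant\nu_m-pm\}.$$
The following lemma is a version of Kostant's slice theorem \cite{Kos}. Closely related results appear in the work of Baraglia and Kamgarpour \cite{BaK} on the parabolic Hitchin map, and of Panyushev and Yakimova \cite{PY} on twisted current algebras. We give a direct proof of the form we need.

\begin{lem}\label{slice}
The $\pf$-invariant polynomial functions on $z^{-p}\Xc$ are freely generated by the $\chi_{m,r}$ with $(m,r)\in\mathcal I_p$. All other $\chi_{m,r}$ vanish on $z^{-p}\Xc$.
\end{lem}

\begin{proof}
Multiplication by $z^p$ reduces the claim to $p=0$. After permuting the basis and possibly replacing $G$ by $-G$, we may assume that $\varepsilon_i=(-1)^{i-1}$ for $i\leqslant2q$ and $\varepsilon_i=1$ for $i>2q$. If $\varepsilon_i=\varepsilon_j$, the $(i,j)$ entries of $\pf$ and $\Xc$ range over $\pf_{ij}=\CC[[z^2]]$ and $\Xc_{ij}=z\CC[[z^2]]$. Otherwise these two spaces are interchanged. Put
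$$f=\sum_{i=1}^{N-1}f_ie_{i+1,i}\in\Xc,\qquad f_i=\begin{cases}1,&i\leqslant2q,\\ z,&i>2q,\end{cases}\qquad \mathcal S=\sum_{j=1}^N\Xc_{1j}e_{1j}.$$

We claim that $[f,\pf]+\mathcal S=\Xc$. With $f_0=f_N=0$, we have
$$[f,ye_{ij}]=f_iy\,e_{i+1,j}-f_{j-1}y\,e_{i,j-1}.$$
For $i<j$ we have $f_i\pf_{ij}=\Xc_{i+1,j}$. So, modulo $[f,\pf]$, an entry on or above the main diagonal can be moved up along its diagonal to the first row. For $i\geqslant j\geqslant2$ we have $f_{j-1}\pf_{ij}=\Xc_{i,j-1}$. So an entry below the main diagonal can be moved down along its diagonal, and it disappears after the last row. This proves the claim.

An invariant polynomial factors through $\Xc/z^{2d}\Xc$ for some $d$. It is invariant under conjugation by the group $H$ of units of the algebra $\pf/z^{2d}\pf$, since $H$ is connected. By the claim, the conjugation map $H\times(f+\mathcal S)\to\Xc/z^{2d}\Xc$ has surjective differential at $(1,f)$, so it is dominant. Hence restriction to $f+\mathcal S$ is injective on invariants. For $Z=f+\sum_ja_je_{1j}$ we have
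$$\chi_m(Z)=(-1)^{m-1}f_1\cdots f_{m-1}a_m,\qquad f_1\cdots f_{m-1}\Xc_{1m}=z^{\nu_m}\CC[[z^2]].$$
Thus the $\chi_{m,r}$ with $(m,r)\in\mathcal I_0$ restrict, up to sign, to the coordinates on $f+\mathcal S$, and the others restrict to zero.
\end{proof}

\subsection{Center and invariants}
Put $N_c=N$ if $c=-N/2$, and $N_c=1$ otherwise. Let $A^{(j)}$ be the antisymmetrizer on $(\CC^N)^{\otimes j}$, and set
$$\tau_0=\vac,\qquad \tau_j=\tr_{1,\ldots,j}A^{(j)}T_1^+(0)T_2^+(-h)\cdots T_j^+(-(j-1)h)\vac\in V.$$
By \cite[Thm.~2.4, Prop.~2.8 and Sect.~4]{JKMY}, we have $T(u)\tau_j=\tau_j$ for all $j$ if $k=-N$. For the quantum determinant $\tau_N$ this holds at every level. As in \cite{JKMY}, define
$$\Phi_m=h^{-m}\sum_{j=0}^m(-1)^j\binom{N-j}{m-j}\tau_j\quad(1\leqslant m\leqslant N)\qquad\text{if }c=-N/2,$$
and $\Phi_1=h^{-1}(\vac-\tau_N)$ otherwise. The sum in the first formula is the value at $u=0$ of
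$$\tr_{1,\ldots,m}A^{(m)}\big(1-T_1^+(u)e^{-h\partial_u}\big)\cdots\big(1-T_m^+(u)e^{-h\partial_u}\big)\vac,$$
and $1-T^+(u)e^{-h\partial_u}\equiv h(\partial_u+E^+(u))$ modulo $h^2$. So in both cases $\Phi_m\in V$ and $T(u)\Phi_m=\Phi_m$. Modulo $h$, the element $\Phi_m$ is homogeneous of loop degree $-m$, and it has PBW degree $m$ and symbol $\chi_m(E[-1])$. Write
$$\widetilde Y(\Phi_m,z)=\sum_{r\in\mathbb Z}\Phi_{m,r}z^r.$$
By Lemma \ref{comm}, the elements $\Phi_{m,r}$ are central in $\widetilde\A_c$. The series $\widetilde Y(\tau_j,z)$ which occur here are those of \cite[Thm.~3.2 and Prop.~3.8]{K}.

Introduce variables $x_{m,r}$ for $1\leqslant m\leqslant N_c$ and $r\equiv m\pmod2$, and let
$$\Zc=\varprojlim_s\ \CC[x_{m,r}:r\geqslant-s],$$
where the transition maps set the extra variables to zero. The space of invariants of the vacuum module is
$$\z(\Wc_c)=\{\xi\in\Wc_c:B(u)\xi=G\xi\}.$$

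\begin{thm}\label{center}
Let $c\in\CC$ and $0\leqslant M\leqslant N$.
\begin{enumerate}
\item The assignment $x_{m,r}\mapsto\Phi_{m,r}$ defines an isomorphism from $\Zc[[h]]$ onto the center of $\widetilde\A_c$.
\item The monomials in the commuting elements
$$\Phi_{m,r},\qquad 1\leqslant m\leqslant N_c,\quad r=\nu_m,\ \nu_m+2,\ \nu_m+4,\ldots,$$
applied to $\vac$, form a topological $\CC[[h]]$-basis of $\z(\Wc_c)$.
\end{enumerate}
\end{thm}

\begin{proof}
The $\Phi_{m,r}$ are central and tend to zero as $r\to-\infty$. So the assignment in (1) defines a homomorphism into the center. The vectors in (2) are invariant, since $\vac$ is.

The modules $\widetilde\A_c$ and $\Wc_c$ are torsion-free and $h$-adically complete, and the center and the invariants are closed and saturated in them. By Lemma \ref{sat}, the center reduces modulo $h$ into the center of $\widetilde U$. The invariants reduce into $U_0^{\Lf_{\geqslant0}}$. Let $\overline\Phi_{m,r}\in\widetilde U$ be the reduction of $\Phi_{m,r}$. It suffices to prove the following two statements.
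\begin{enumerate}
\item[(a)] The map $x_{m,r}\mapsto\overline\Phi_{m,r}$ is an isomorphism from $\Zc$ onto the center of $\widetilde U$.
\item[(b)] The reductions of the vectors in (2) form a basis of $U_0^{\Lf_{\geqslant0}}$.
\end{enumerate}
Indeed, independence then follows by looking at the lowest power of $h$. For generation, one subtracts a lift of the reduction, divides by $h$ and repeats.

\smallskip
\emph{The critical level $c=-N/2$.} By Lemma \ref{symb}, $\overline\Phi_{m,r}$ raises the PBW degree on $U_p$ by at most $m$ and induces multiplication by $\chi_{m,r}$. The symbol of an element of $U_p^{\Lf_{\geqslant0}}$ is $\pf$-invariant. By Lemma \ref{slice} and induction on the PBW degree, the monomials in the $\overline\Phi_{m,r}$ with $(m,r)\in\mathcal I_p$, applied to $\vac_p$, form a basis of $U_p^{\Lf_{\geqslant0}}$. For $p=0$ this is (b).

Now let $p\geqslant N$, and let $r\equiv m\pmod 2$ with $(m,r)\notin\mathcal I_p$. Then $r\leqslant\nu_m-pm-2$. Since $\chi_{m,r}$ vanishes, $\overline\Phi_{m,r}\vac_p$ has PBW degree at most $m-1$. Such an element of $U_p$ has loop degree at most $(m-1)(p-1)$. However, it is homogeneous of loop degree
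$$-m-r\geqslant(m-1)(p-1)+(p+1-\nu_m)>(m-1)(p-1),$$
because $\nu_m\leqslant N\leqslant p$. Hence $\overline\Phi_{m,r}\vac_p=0$. So the map $\Zc\to U_p^{\Lf_{\geqslant0}}$ is the quotient which kills precisely the variables outside $\mathcal I_p$. In the limit we get an isomorphism $\Zc\to\varprojlim U_p^{\Lf_{\geqslant0}}$. The right-hand side contains the center of $\widetilde U$, and the image of $\Zc$ is central. This proves (a).

\smallskip
\emph{Noncritical levels.} Here $\overline\Phi_{1,r}=2\tr E[-r-1]$ for odd $r$, and $\nu_1=1$. These elements span a central subspace $\mathfrak c$ of $U$. We have $U=U'\otimes S(\mathfrak c)$, where $U'$ is generated by the traceless part of $\Lf$.

Put $\delta_i=(1-\varepsilon_i)/2$. The relabelling $E_{ij}[s]\mapsto E_{ij}[(s+\delta_i-\delta_j)/2]$, combined with a scalar shift of the Cartan elements of degree zero, identifies $U'$ with $U_{2c}(\widehat{\mathfrak{sl}}_N)$. It is compatible with the completions. Since $2c\neq-N$, the center of $\widetilde U'$ consists of scalars \cite[Prop.~4.3.9]{F}. Expand a central element of $\widetilde U$ in monomials in the basis of $\mathfrak c$. Its coefficients are central in $\widetilde U'$, so they are scalars. This proves (a).

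At a noncritical level, the Sugawara operator $L_0$ and a Cartan element combine to give $d\in\widetilde U'$, of loop degree zero, with $[d,y]=sy$ for every $y\in U'$ of loop degree $s$. On the cyclic module $U'\vac\subset U_0$, the element $d$ acts as the loop degree plus a constant. An invariant $\xi\in U'\vac$ defines an endomorphism $\vac\mapsto\xi$, which commutes with $d$. So $\xi$ has loop degree zero and is a multiple of $\vac$. Finally, $U_0=U'\vac\otimes S(\mathfrak c_{<0})$, where $\mathfrak c_{<0}$ is the part of $\mathfrak c$ of negative loop degree. This gives (b).
\end{proof}

In particular, the center of $\widetilde\A_c$ is topologically generated by the image of the center of $\Vc_{2c}(\gl_N)$ under the quasi module map, and every invariant of $\Wc_c$ is obtained by applying a central element to $\vac$. Up to isomorphism the center does not depend on $M$, whereas the index set of the generators of $\z(\Wc_{-N/2})$ depends on it through the numbers $\nu_m$.

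\end{document}
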